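\documentclass[leqno,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathtt M}
\newcommand{\D}{\mathfrak D}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}

\title{A short proof of the tail asymptotics of the derivative martingale
and of the global minimum of a branching random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Madaule \cite{Mad} proved that the limit $D_\infty$ of the derivative martingale
of a branching random walk satisfies $\P(D_\infty\ge x)\sim c/x$, and he expressed
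$c$ in terms of the global minimum of the walk. We give a short proof of the whole
statement. It rests on two inequalities obtained by conditioning on the first
generation, and it uses neither a spine decomposition nor a Tauberian theorem.
The proof also recovers the value $c=1$ found in \cite{BIM}. It weakens the moment
assumptions of both papers to the necessary and sufficient condition for
$D_\infty$ to be non-trivial.
\end{abstract}

\noindent{\bf Key words or phrases:} branching random walk, derivative martingale,
global minimum.

\noindent{\bf MSC subject classifications:} 60J80, 60G50, 60K05.

\section{Introduction}

Let $\Theta$ be a point process on $\R$, possibly with infinitely many points. The
associated branching random walk starts from one particle at $0$, and the
displacements of the children of each particle form an independent copy of $\Theta$.
For a vertex $u$ of the genealogical tree $\mathbb T$, let $|u|$ be its generation,
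$V(u)$ its position and $u_k$ its ancestor in generation $k\le|u|$. Let $\F_n$ be
the $\sigma$-field generated by the first $n$ generations.

The process $\Theta$ is always supposed to be non-lattice. We only need this in the
weak sense that there is no $d>0$ for which $\Theta$ is a.s.\ carried by
$d\mathbb Z$. We work in the boundary case with finite variance:
\begin{gather}
\label{H1}
\E\Big(\sum_{|z|=1}e^{-V(z)}\Big)=1,\qquad \E\Big(\sum_{|z|=1}1\Big)>1,\\
\label{H2}
\E\Big(\sum_{|z|=1}V(z)e^{-V(z)}\Big)=0,\qquad
\E\Big(\sum_{|z|=1}V(z)^2e^{-V(z)}\Big)<\infty .
\end{gather}
The additive martingale and the derivative martingale are
\[
W_n:=\sum_{|u|=n}e^{-V(u)},\qquad D_n:=\sum_{|u|=n}V(u)e^{-V(u)} .
\]
Write $x_+:=\max(x,0)$ and $\ln_+x:=\ln\max(x,1)$, and set $X:=W_1$ and
$\tilde X:=\sum_{|z|=1}V(z)_+e^{-V(z)}$.

\begin{theorem}[Lyons \cite{Lyo}, Biggins--Kyprianou \cite{BK04},
A\"id\'ekon \cite{Aid}, Chen \cite{Che}]\label{basic}
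Under \eqref{H1} and \eqref{H2}, almost surely $W_n\to0$ and
$D_n\to D_\infty\in[0,\infty)$. One has $\P(D_\infty>0)>0$ if and only if
\begin{equation}\label{H3}
\E\big(X\ln_+^2X\big)+\E\big(\tilde X\ln_+\tilde X\big)<\infty .
\end{equation}
\end{theorem}

Since the $W_n$ are finite and tend to $0$, we have $\inf_{|u|=n}V(u)\to+\infty$,
and only finitely many particles lie below any given level. We may therefore define
\[
\M:=\min_{u\in\mathbb T}V(u)\le 0,\qquad \D:=e^{\M}D_\infty .
\]

The first results on the tail of $D_\infty$ treated it as a fixed point of the
smoothing transform, in the line of Durrett and Liggett \cite{DL}. In this way
Guivarc'h \cite{Gui} and Buraczewski \cite{Bur} obtained
$\P(D_\infty>x)\sim c/x$ under assumptions that include
$\E(X^{1+\delta})<\infty$ for some $\delta>0$. Madaule reached logarithmic moments
by relating $D_\infty$ to $\M$.

\begin{theorem}[Madaule {\cite[Theorems 1.4--1.6]{Mad}}]\label{madaule}
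Suppose that \eqref{H1} and \eqref{H2} hold, and
that\footnote{In \cite{Mad} the argument of the logarithm is printed without
parentheses.} $\E\big((X+\tilde X)\ln_+^5(X+\tilde X)\big)<\infty$. Then, as
$x\to\infty$:
\begin{enumerate}
\item[(i)] $e^x\P(\M\le-x)$ tends to a constant $c_\M\in(0,\infty)$;
\item[(ii)] given $\{\M\le-x\}$, the pair $(\D,\M+x)$ converges in law to
$(\D_\infty,-U)$, where $U$ is a standard exponential variable independent of
$\D_\infty$;
\item[(iii)] $x\P(D_\infty\ge x)\to c_\M\,\E(\D_\infty)\in(0,\infty)$.
\end{enumerate}
\end{theorem}

Part (iii) is the main theorem of \cite{Mad}, and parts (i) and (ii) define its
constant. The proof describes the branching random walk around its lowest particle,
using a spine decomposition and a time reversal.

Buraczewski, Iksanov and Mallein \cite[Theorem 2.2]{BIM} later found the exact
condition for the expansion
$\E(D_\infty\ind{D_\infty\le x})=\ln x+\mathrm{const}+o(1)$, and deduced that
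$x\P(D_\infty>x)\to1$ under that condition. Their condition is strictly stronger
than \eqref{H3}, and it holds if
$\E(X\ln_+^3X)+\E(\tilde X\ln_+^2\tilde X)<\infty$. They use a representation of
the solutions of a Poisson equation on a half-line, together with Tauberian theorems
for de Haan's class. Their theorem does not cover (i) and (ii).

We give an elementary proof of the following statement.

\begin{theorem}\label{main}
Under \eqref{H1}, \eqref{H2} and \eqref{H3}, conclusions {\rm(i)}, {\rm(ii)} and
{\rm(iii)} of Theorem \ref{madaule} hold, and
\[
\lim_{x\to\infty}x\P(D_\infty\ge x)=c_\M\,\E(\D_\infty)=1 .
\]
\end{theorem}

By Theorem \ref{basic}, assumption \eqref{H3} cannot be weakened. Parts (i) and (ii)
are already stated under \eqref{H3} in \cite{Mad}, while (iii) seems to be new in
this generality. We do not reprove the two-term expansion of \cite{BIM}. Our only
inputs are Theorem \ref{basic}, the many-to-one formula, and textbook facts on
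random walks which are listed in Section \ref{sec:walk}.

\subsection{Reduction to two estimates on the global minimum}

As in \cite{Mad}, we split the event $\{D_\infty\ge e^x\}$ according to the position
of $\M$. The first estimate concerns a low minimum. Let $\mu_x$ be the finite
measure on $[0,\infty)^2$ given by
\[
\mu_x(A):=e^x\,\P\big(\M\le-x,\ (-\M-x,\D)\in A\big).
\]

\begin{theorem}\label{low}
Under \eqref{H1}, \eqref{H2} and \eqref{H3}, there is a finite measure $\nu$ on
$[0,\infty)$ such that $\mu_x$ converges weakly to $e^{-s}ds\otimes\nu(db)$ as
$x\to\infty$.
\end{theorem}

The key observation is that $\D$ can only decrease when the tree is replaced by the
subtree that contains the lowest particle. By a union bound, this makes
$x\mapsto e^x\P(\M\le-x,\,\D\le b)$ a bounded subharmonic function of a centred
random walk, and its convergence then follows from the renewal theorem. No
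description of $\nu$ is needed. Nor do we need a lower bound on $\P(\M\le -x)$,
because $\nu\ne0$ comes out at the end.

The second estimate says that $D_\infty$ is rarely large unless the minimum is low.

\begin{proposition}\label{high}
Under \eqref{H1}, \eqref{H2} and \eqref{H3}, the quantity
\[
\varepsilon(r):=\sup_{x\in\R}\,e^x\,\P\big(D_\infty\ge e^x,\ \M\ge r-x\big)
\]
is finite for every $r\ge0$ and tends to $0$ as $r\to\infty$.
\end{proposition}

This replaces the bound on $\E(\D\ln^2(1+\D)\mid\M\le-x)$ in
\cite[Proposition 1.8]{Mad}, whose proof is where the fifth logarithmic moment is
used. Outside the boundary case, Chen, de Raph\'elis and Ma \cite{CRM} proved an
analogue of Proposition \ref{high} for the additive martingale, by a spine
computation under power moment assumptions.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Existence of the limit.} Fix $r\ge0$ and let $A_r:=\{(s,b):be^s\ge e^r\}$. The
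boundary of $A_r$ is a null set for $e^{-s}ds\otimes\nu(db)$. Since
$D_\infty=e^{-\M}\D$, Theorem \ref{low} gives
\[
e^x\P(D_\infty\ge e^x,\ \M\le r-x)=e^r\mu_{x-r}(A_r)
\xrightarrow[x\to\infty]{}c_r:=\int\min(b,e^r)\,\nu(db).
\]
Hence all limit points of $e^x\P(D_\infty\ge e^x)$ lie in the bounded interval
$[c_r,c_r+\varepsilon(r)]$. Letting $r\to\infty$, we get from
Proposition \ref{high}
\begin{equation}\label{tail}
\lim_{y\to\infty}y\,\P(D_\infty\ge y)=c:=\int b\,\nu(db)\in[0,\infty).
\end{equation}

\emph{Value of the limit.} We use the classical multiplicative martingale (see for
instance \cite{BK05,AM}). Let $\phi(t):=\E(e^{-tD_\infty})$. By \eqref{tail}, as
$t\downarrow0$,
\[
1-\phi(t)=t\int_0^\infty e^{-ty}\,\P(D_\infty\ge y)\,dy=(c+o(1))\,t\ln\frac1t .
\]
Thus $-\ln\phi(e^{-v})=(c+o(1))\,ve^{-v}$ as $v\to\infty$. Recall that
$\inf_{|u|=n}V(u)\to\infty$. The branching identity \eqref{branch} below then
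yields, almost surely as $n\to\infty$,
\[
\E\big(e^{-D_\infty}\,\big|\,\F_n\big)=\prod_{|u|=n}\phi\big(e^{-V(u)}\big)
=e^{-(c+o(1))D_n}.
\]
The left-hand side tends to $e^{-D_\infty}$ and the right-hand side to
$e^{-cD_\infty}$. As $\P(0<D_\infty<\infty)>0$, this forces $c=1$.

In particular $\nu\neq0$. Set $c_\M:=\nu([0,\infty))$ and let $\D_\infty$ have law
$\nu/c_\M$. Then Theorem \ref{low} is (i) and (ii), and \eqref{tail} is (iii).
\end{proof}

Section \ref{sec:prelim} gathers standard tools. Theorem \ref{low} is proved in
Section \ref{sec:low}. Proposition \ref{high} is proved in Section \ref{sec:high},
which does not rely on Section \ref{sec:low}.

\paragraph{Convention:} The letter $C$ stands for a finite constant that depends only
on the law of $\Theta$; its value may differ at each occurrence. We write $\E(Y;A)$
for $\E(Y\mathbf 1_A)$.

\section{Preliminaries}\label{sec:prelim}

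The content of this section is well known. We include the short proofs.

\subsection{The associated one-dimensional random walk}\label{sec:walk}

Let $\xi$ have the law given by
$\E g(\xi)=\E\big(\sum_{|z|=1}e^{-V(z)}g(V(z))\big)$. It is centred, has finite
variance, and is carried by no $d\mathbb Z$. Under $\P_x$, let $(S_n)$ be a random
walk started at $x$ with steps distributed as $\xi$. Induction on $n$ gives the
many-to-one formula: for measurable $g\ge0$,
\begin{equation}\label{m21}
\E\Big(\sum_{|u|=n}e^{-V(u)}g\big(x+V(u_0),\dots,x+V(u_n)\big)\Big)
=\E_x\,g(S_0,\dots,S_n).
\end{equation}
The times $\tau_y:=\inf\{n\ge0:S_n<y\}$ are a.s.\ finite. Under $\P_0$, let
$H^-:=-S_{\tau_0}>0$ be the first strict descending ladder height, and let
$H^+\geq 0$ be the first weak ascending one. Let $R^-$ and $R^+$ be their renewal
measures on $[0,\infty)$. We use the following facts from Feller \cite{Fel}.
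\begin{enumerate}
\item[(a)] $\E H^-<\infty$ (Section XVIII.5). Moreover $H^-$ is carried by no
$d\mathbb Z$, by the Wiener--Hopf identity
$1-\E e^{it\xi}=(1-\E e^{-itH^-})(1-\E e^{itH^+})$ (Section XVIII.3).
\item[(b)] $R^\pm(I)\le C$ for every interval $I$ of length $1$ (Section XI.1).
\item[(c)] $\E_0\big(\sum_{n<\tau_0}\ind{S_n\in A}\big)=R^+(A)$ for Borel sets $A$
(duality, Section XII.2).
\item[(d)] For fixed $y$, the law of $y-S_{\tau_y}$ under $\P_x$ converges, as
$x\to\infty$, to that of a variable $O$ with density $\P(H^->s)/\E H^-$ on
$(0,\infty)$. This is the renewal theorem for the residual waiting time
(Section XI.4), which applies by (a).
\end{enumerate}

\begin{lemma}\label{walk}
For all $x\in\R$ and all integers $n,j\ge0$,
\begin{align}
\label{mean}\E_x(S_n;\,\tau_0>n)&\le C(1+x_+),\\
\label{green}\E_x\Big(\sum_{k<\tau_0}\ind{j\le S_k<j+1}\Big)&\le C(1+j).
\end{align}
\end{lemma}

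\begin{proof}
Both expectations vanish if $x<0$, so let $x\ge0$. By optional stopping, and then by
Wald's identity for the ladder heights,
\[
\E_x(S_n;\,\tau_0>n)=x-\E_x(S_{\tau_0};\,\tau_0\le n)\le \E_x(x-S_{\tau_0})
=\E(H^-)\,R^-([0,x]).
\]
With (b), this gives \eqref{mean}. Next, cut the path at its strict descending
ladder epochs. By (c), the left-hand side of \eqref{green} equals
\[
\int_{[0,x]}R^+\big([j-x+h,\,j+1-x+h)\big)\,R^-(dh).
\]
The integrand vanishes unless $h\in(x-j-1,x]$, so two uses of (b) give
\eqref{green}.
\end{proof}

\subsection{Decomposition into subtrees}

Since $e^{-\M}\le\sup_nW_n$, Doob's maximal inequality gives
\begin{equation}\label{doob}
\P(\M\le-x)\le e^{-x},\qquad x\in\R.
\end{equation}
A superscript $(u)$ means that a quantity is computed from the subtree rooted at
$u$, with positions $V(\cdot)-V(u)$. Given $\F_n$, the subtrees rooted in generation
$n$ are independent copies of the whole process.

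\begin{lemma}
For every $n\geq 1$, almost surely,
\begin{equation}\label{branch}
D_\infty=\sum_{|u|=n}e^{-V(u)}D_\infty^{(u)} .
\end{equation}
\end{lemma}

\begin{proof}
By iteration it is enough to treat $n=1$. A child $z$ of the root contributes
$e^{-V(z)}\big(D_m^{(z)}+V(z)W_m^{(z)}\big)$ to $D_{m+1}$, and this tends to
$e^{-V(z)}D^{(z)}_\infty$. If there are finitely many children, we are done. In
general, only finitely many children satisfy $V(z)\le k$, so that
\[
\rho_k:=D_\infty-\sum_{|z|=1,\,V(z)\le k}e^{-V(z)}D^{(z)}_\infty
=\lim_{m\to\infty}\sum_{|u|=m,\,V(u_1)>k}V(u)e^{-V(u)}\ \ge0 .
\]
For $a,k\ge0$, Fatou's lemma, \eqref{m21} and \eqref{mean} give
\[
\E(\rho_k;\,\M\ge-a)\le\sup_{m\geq 1}\E_a(S_m;\,S_1>a+k,\ \tau_0>m)
\le C\,\E(1+a+\xi;\,\xi>k).
\]
The last term tends to $0$ as $k\to\infty$. As $a$ is arbitrary,
$\rho_k\downarrow0$ almost surely.
\end{proof}

\section{The derivative martingale given a low minimum}\label{sec:low}

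\subsection{Bounded subharmonic functions converge}

Harmonic and subharmonic functions of $(S_n)$ are used in \cite{DL,BIM,AM} to study
Laplace transforms of fixed points of the smoothing transform. Here they are applied
directly to a tail probability, in the spirit of Goldie's implicit renewal theory
\cite{Gol}. The functions we meet are bounded, so the following one-sided relative
of the Choquet--Deny lemma is enough.

\begin{lemma}\label{sub}
Let $f:\R\to[0,1]$ be such that $x\mapsto e^{-x}f(x)$ is non-increasing and
$f(x)\le\E f(x+\xi)$ for all $x>0$. Then $f$ has a limit at $+\infty$.
\end{lemma}

\begin{proof}
Let $\alpha\le\beta$ be the lower and upper limits of $f$ at $+\infty$. For
$x\ge y>0$, the process $f(S_{n\wedge\tau_y})$ is a bounded submartingale under
$\P_x$, so $f(x)\le\E_xf(S_{\tau_y})$. The function $f$ has at most countably many
discontinuities, and $O$ has a density. Letting $x\to\infty$ and using (d), we
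obtain
\[
\beta\le\E f(y-O)\qquad\text{for every }y>0 .
\]
Fix $\delta>0$, choose $x_n\to\infty$ with $f(x_n)\to\alpha$, and take
$y=x_n+\delta$. On $\{O\le\delta\}$, monotonicity gives
$f(y-O)\le e^\delta f(x_n)$. On $\{O>\delta\}$ we use the reverse Fatou lemma. As
$n\to\infty$, this gives
\[
\beta\le e^\delta\alpha\,\P(O\le\delta)+\beta\,\P(O>\delta).
\]
Since $\P(O\le\delta)>0$, we get $\beta\le e^\delta\alpha$. Now let
$\delta\downarrow0$.
\end{proof}

\subsection{Proof of Theorem \ref{low}}

For $b\in[0,\infty]$ and $x\in\R$, set
\[
f_b(x):=e^x\,\P(\M\le-x,\ \D\le b).
\]
The function $e^{-x}f_b(x)$ is non-increasing in $x$, and $0\le f_b\le1$ by
\eqref{doob}.

Let $x>0$. On $\{\M\le-x\}$ the minimum is not attained at the root, so
$\M=V(z)+\M^{(z)}$ for some child $z$ of the root. For this child, \eqref{branch}
gives
\[
\D=e^{\M}D_\infty\ \ge\ e^{\M}e^{-V(z)}D^{(z)}_\infty=\D^{(z)} .
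\]
Consequently
\[
\{\M\le-x,\ \D\le b\}\subset
\bigcup_{|z|=1}\big\{\M^{(z)}\le-x-V(z),\ \D^{(z)}\le b\big\}.
\]
A union bound, conditionally on $\F_1$, yields
\[
f_b(x)\le\E\Big(\sum_{|z|=1}e^{-V(z)}f_b(x+V(z))\Big)=\E f_b(x+\xi).
\]
By Lemma \ref{sub}, the limit $F(b):=\lim_{x\to\infty}f_b(x)$ exists. Hence, for all
$s\ge0$ and $b\in[0,\infty]$,
\begin{equation}\label{cdf}
\mu_x\big([s,\infty)\times[0,b]\big)=e^{-s}f_b(x+s)
\xrightarrow[x\to\infty]{}e^{-s}F(b).
\end{equation}

It remains to see that no mass escapes to $b=\infty$. By \eqref{doob} and
Proposition \ref{high}, $\P(D_\infty\ge t)\le(1+\varepsilon(0))/t$ for all $t>0$.
Since $\{\M\le-x,\,\D>b\}\subset\{D_\infty\ge be^x\}$, it follows that
\[
0\le F(\infty)-F(b)\le\frac{1+\varepsilon(0)}b,\qquad 0<b<\infty .
\]
So the measure $\nu$ on $[0,\infty)$ defined by $\nu([0,b]):=F(b+)$ has total mass
$F(\infty)$. By \eqref{cdf}, the total mass of $\mu_x$ converges to that of
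$e^{-s}ds\otimes\nu(db)$, and the distribution functions converge at all continuity
points. This is the claimed weak convergence. \qed

\section{Proof of Proposition \ref{high}}\label{sec:high}

We estimate a truncated second moment, one generation at a time. Let
$\Psi(t):=\min(t^2,1)$ for $t\in[0,\infty]$. The next lemma is a form of the
truncation argument for the weak law of large numbers.

\begin{lemma}\label{psi}
For any finite or countable family of independent random variables $\zeta_i\ge0$,
\[
\E\,\Psi\Big(\sum_i\zeta_i\Big)\le\sum_i\E\,\Psi(\zeta_i)
+\Psi\Big(\sum_i\E\zeta_i\Big).
\]
\end{lemma}

\begin{proof}
If $\sum_i\E\zeta_i\ge1$, the last term equals $1$ and there is nothing to prove.
Otherwise, take expectations in
\[
\Psi\Big(\sum_i\zeta_i\Big)\le\Big(\sum_i\min(\zeta_i,1)\Big)^2
\le\sum_i\Psi(\zeta_i)+\sum_{i\ne j}\zeta_i\zeta_j .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{high}]
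Fix $r\ge0$; no constant below depends on $r$. As in \cite{BK04}, we kill the
particles at a barrier. For $x\in\R$ and $n\geq 0$, let
\[
L_n(x):=\sum_{|u|=n}(x+V(u))\,e^{-x-V(u)}\,\ind{x+V(u_k)\ge r,\ 0\le k\le n},
\qquad w_n(x):=e^x\,\E\,\Psi(L_n(x)).
\]
Note that $L_n(x)\ge0$, and that $L_n(x)=0$ for $x<r$. On $\{\M\ge r-x\}$ we have
$L_n(x)=e^{-x}(D_n+xW_n)\to e^{-x}D_\infty$. By Fatou's lemma,
\begin{equation}\label{fatou}
e^x\,\P(D_\infty\ge e^x,\ \M\ge r-x)\le\liminf_{n\to\infty}w_n(x).
\end{equation}

\emph{Step 1: a recursion.} By \eqref{m21}, \eqref{mean} and $\tau_r\le\tau_0$,
\[
\E L_n(x)=e^{-x}\,\E_x(S_n;\,\tau_r>n)\le Ce^{-x}(1+x_+),\qquad x\in\R .
\]
For $x\ge r$ we have $L_{n+1}(x)=\sum_{|z|=1}L_n^{(z)}(x+V(z))$. Given $\F_1$, the
terms of this sum are independent, and their means add up to at most
$Ce^{-x}[(1+x)X+\tilde X]$. Lemma \ref{psi}, applied conditionally on $\F_1$,
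therefore gives for $x\ge r$
\[
w_{n+1}(x)\le\E\,w_n(x+\xi)+B(x),\qquad
B(x):=e^x\,\E\,\Psi\big(Ce^{-x}[(1+x)X+\tilde X]\big).
\]
Moreover $w_n=0$ on $(-\infty,r)$, and $w_0(x)\le x^2e^{-x}\le1$ on $[r,\infty)$.
Induction on $n$ shows that
\[
w_n(x)\le\P_x(\tau_r>n)+\E_x\Big(\sum_{k<n\wedge\tau_r}B(S_k)\Big),\qquad x\in\R.
\]
The first term tends to $0$ as $n\to\infty$. In the second, $k<\tau_r$ implies
$k<\tau_0$ and $S_k\ge r$. Thus \eqref{fatou} and \eqref{green} give
\[
\varepsilon(r)\le C\sum_{j\ge\lfloor r\rfloor}(1+j)\sup_{[j,j+1)}B .
\]
Since $\Psi(s+t)\le2\Psi(s)+2\Psi(t)$, and $\Psi(\lambda t)\le\lambda^2\Psi(t)$ for
$\lambda\ge1$, we arrive at
\begin{equation}\label{series}
\varepsilon(r)\le C\sum_{j\ge\lfloor r\rfloor}(1+j)\,e^j\,
\E\Big(\Psi\big((1+j)e^{-j}X\big)+\Psi\big(e^{-j}\tilde X\big)\Big).
\end{equation}

\emph{Step 2: the series converges.} Sums of this kind also occur in the proof that
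$D_\infty$ is non-trivial \cite{Aid,Che}. We claim that for $p\in\{0,1\}$ and
$t\ge0$,
\begin{equation}\label{sum}
\sum_{j\ge0}(1+j)\,e^j\,\Psi\big((1+j)^pe^{-j}t\big)\le C\,t\,(1+\ln_+t)^{1+p}.
\end{equation}
Let $J$ be the least integer $j\ge0$ with $e^j\ge(1+j)^pt$. As $1+j\le2e^{j/2}$, we
have $J\le1+2\ln_+(2t)$. If $J\ge1$, then $e^{J-1}<J^pt$, so the bound $\Psi\le1$
shows that the terms with $j<J$ add up to at most $2Je^{J-1}\le2J^{1+p}t$. By the
bound $\Psi(s)\le s^2$, the remaining terms add up to at most
\[
t^2\sum_{j\ge J}(1+j)^{1+2p}e^{-j}\le Ct^2(1+J)^{1+2p}e^{-J}\le Ct(1+J)^{1+p}.
\]
This proves \eqref{sum}.

Apply \eqref{sum} with $(p,t)=(1,X)$ and with $(p,t)=(0,\tilde X)$, and take
expectations. By \eqref{H3}, the series in \eqref{series}, summed over all $j\ge0$,
is finite. Hence $\varepsilon(r)$ is finite and tends to $0$ as $r\to\infty$.
\end{proof}

\end{document}
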